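# The Diffusion Coefficient of the Sawtooth Map: A Rectifiable Curve with Fractal Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum-diffusion coefficient $D(K)$ of the two-dimensional sawtooth map, for which Klages and Dorfman expected the fractal parameter dependence they had found in one dimension. For $K>4/3$ we prove that $D$ is locally absolutely continuous with an exponentially integrable derivative, so that its graph has locally finite length. Nevertheless, $D$ is not differentiable at any integer $K\ge2$. At even integers its increments are asymptotic to an explicit multiple of $h\log(1/|h|)$, and sheared magnifications of the graph converge to a nowhere differentiable curve. The proof expresses $D'$ through correlations between the past and the future of points on the discontinuity line.

PACS numbers: 05.45.-a, 05.60.Cd

Transport coefficients of chaotic systems can depend very irregularly on a control parameter. Klages and Dorfman [1] discovered a fractal structure in the diffusion coefficient of a chain of one-dimensional maps, and conjectured that two-dimensional sawtooth maps behave alike. In one dimension, exact formulas [2] and box counting [3] led Koza [4] to propose that the graph has dimension one, with logarithmic corrections that make every arc infinitely long. Keller, Howard and Klages [5] proved the modulus of continuity $|h|\log^2|h|$. Even stationary averages are known to fluctuate irregularly in one-dimensional families [6]. Less is known in two dimensions. For the sawtooth map, $D=K^2/24$ at positive integers $K$ [7], and oscillations between these values have been computed [8]. Ergodic properties [9] and stability under perturbation [10] have been established for such maps. For dispersing billiards, Chernov and Dolgopyat [11] proved that the diffusion matrix is log-Lipschitz and left its differentiability open. Recent work on piecewise hyperbolic maps [12] concerns the response of stationary averages, and in the sawtooth map the invariant measure does not move at all. To our knowledge, it has not been decided whether its diffusion coefficient has a rectifiable graph, or whether it has any singular point.

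This letter answers both questions for $K>4/3$. The map is

$$p_{n+1}=p_n+K\langle q_n\rangle,\qquad q_{n+1}=q_n+p_{n+1}, \tag{1}$$

where $\langle q\rangle$ is the representative of $q$ modulo one in $I=[-\frac12,\frac12)$. The diffusion coefficient is $D(K)=\lim_n(2n)^{-1}\int_{I^2}(p_n-p_0)^2\,dq_0\,dp_0$. We write

$$t=K+2=\lambda+\lambda^{-1},\qquad \Delta=\lambda-\lambda^{-1},\qquad U_n=\frac{\lambda^n-\lambda^{-n}}{\Delta}, \tag{2}$$

with $\lambda>1$, so that $K>4/3$ means $\lambda>3$. Let $B$ be the function of period one that equals $x(x-\frac12)(x-1)$ on $[0,1]$. We prove the following statements.

**(i)** On every compact interval of $K>4/3$, $D$ is absolutely continuous and $\exp(c|D'|)$ is integrable for some $c>0$. In particular, the graph has finite length, $D$ is differentiable almost everywhere, and $|D(K+h)-D(K)|\le C|h|\log(1/|h|)$ for small $h$.

**(ii)** If $K\ge2$ is an even integer, then

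$$D(K+h)-D(K)=-\frac{K^2}{12\,\Delta\log\lambda}\;h\log\frac1{|h|}+O(h). \tag{3}$$

Moreover, there is a constant $A$ such that, locally uniformly in $s$ as $n\to\infty$,

$$U_n\big[D(K+s/U_n)-D(K)\big]-\Big(A-\frac{nK^2}{12\Delta}\Big)s\;\longrightarrow\;-\frac{K^2}{3\Delta}\,\Phi(s), \tag{4}$$

$$\Phi(s)=\sum_{a\le0}\Big[\lambda^{-a}B(\lambda^as/2)-\frac s4\Big]+\sum_{a>0}\lambda^{-a}B(\lambda^as/2). \tag{5}$$

The function $\Phi$ is nowhere differentiable.

**(iii)** If $K\ge3$ is an odd integer, then $D(K+h)-D(K)=O(h)$, but $D$ is not differentiable at $K$.

Throughout, $t$ lies in a compact interval $\mathcal T\subset(10/3,\infty)$. The constants $C$ and $\theta\in(0,1)$ depend only on $\mathcal T$ and may change from line to line.

Our method is to differentiate the Green–Kubo series term by term. The variables $x_n=\langle q_n\rangle$ satisfy

$$x_{n+1}=t\,x_n-x_{n-1}-b_n, \tag{6}$$

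where the integer *symbol* $b_n$ is chosen so that $x_{n+1}\in I$ [13]. This recursion preserves area. It is symmetric under $n\to-n$ and, up to null sets, under $x\to-x$. We shall often use that $z_{i+1}=tz_i-z_{i-1}+f_i$ is solved by

$$z_n=U_nz_1-U_{n-1}z_0+\sum_{l=1}^{n-1}U_{n-l}f_l. \tag{7}$$

Here $U_{n-l}/U_n\le\lambda^{-l}$, $U_{n-l}/U_n=\lambda^{-l}+O(\lambda^{l-2n})$, and $U_{n-1}-U_n/\lambda=-\lambda^{-n}$. The correlations $C_n=\int_{I^2}x_0x_n\,dx_{-1}dx_0$ decay exponentially, as shown below, so

$$D=\tfrac12K^2S,\qquad S=\tfrac1{12}+2\sum_{n\ge1}C_n. \tag{8}$$

For fixed symbols $b=(b_1,\dots,b_{n-1})$, take $x_0,x_n$ as coordinates and solve Eq. (6) for the intermediate points. Since $\partial x_n/\partial x_1=U_n$,

$$C_n=\frac1{U_n}\sum_b\int_{I^2}x_0x_n\prod_{i=1}^{n-1}1_I(x_i)\,dx_0\,dx_n .$$

Each of the finitely many nonzero terms is an integral over a polygon. Its sides lie on smoothly moving lines $x_i=\pm\frac12$, whose directions are distinct for distinct $i$. Hence $C_n$ is continuously differentiable in $t$, and the derivative of each integral is a flux through the sides. Differentiating Eq. (6) at fixed $x_0,x_n,b$ gives

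$$\partial_tx_i=-\sum_{l=1}^{n-1}\frac{U_{\min(i,l)}U_{n-\max(i,l)}}{U_n}\,x_l .$$

By odd symmetry, the sides $x_i=\frac12$ and $x_i=-\frac12$ contribute equally. Also $U_n^{-1}dx_0dx_n=dx_idx_{i+1}$. After shifting time by $i$ we obtain

$$C_n'=-\frac{U_n'}{U_n}C_n+2\sum_{\substack{j+k=n\\ j,k\ge1}}J_{j,k},\qquad J_{j,k}(t)=\int_Ix_{-j}\,x_k\,w_{j,k}\,dy. \tag{9}$$

The orbit in $J_{j,k}$ starts on the *discontinuity line*, $x_0=\frac12$, $x_1=y$, $x_{-1}=\langle t/2-y\rangle$, and

$$w_{j,k}=\frac{U_jU_k}{U_{j+k}}\Big[\frac12+\sum_{l=1}^{k-1}\frac{U_{k-l}}{U_k}x_l+\sum_{l=1}^{j-1}\frac{U_{j-l}}{U_j}x_{-l}\Big]. \tag{10}$$

Each $J_{j,k}$ is continuous in $t$, and $J_{j,k}=J_{k,j}$ by time reversal. We have $w_{j,k}=W/\Delta+O(\lambda^{-\min(j,k)})$, where

$$W(y,t)=\tfrac12+\alpha+\beta,\qquad \alpha=\sum_{l\ge1}\lambda^{-l}x_l,\qquad \beta=\sum_{l\ge1}\lambda^{-l}x_{-l}. \tag{11}$$

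Since $\lambda>3$, we have $0<\frac12-\frac1{\lambda-1}\le W\le1$.

The case $n=2$ can be checked by hand. Put $R(a)=\int_I\langle x\rangle\langle x-a\rangle\,dx=B'(a)/6$. Direct integration gives $C_2=-B(t/2)/(3t)$ and $J_{1,1}=-R(t/2)/(2t)$, in agreement with Eq. (9).

The regularity of $D$ is thus governed by the correlation of past and future on the discontinuity line. We shall establish three bounds. With $n=\min(j,k)$ and $N=\lceil\log(1/|h|)/\log\lambda\rceil$ for small $h$, they read

$$|J_{j,k}(t)|\le C\theta^{|j-k|}, \tag{12}$$

$$\Big|\int_t^{t+h}J_{j,k}\,dt'\Big|\le C|h|\,\theta^{\,n-N+|j-k|}\qquad(n\ge N), \tag{13}$$

$$\int_{\mathcal T}|J_{j,k}|\,dt\le C\theta^{\,j+k}. \tag{14}$$

The last is the decisive one. It cannot hold pointwise, because at even $K$ the past is the mirror image of the future.

We begin with estimates at fixed $t$, which are elementary versions of the growth and coupling lemmas for hyperbolic maps with singularities [9,11]. An *unstable segment* $(\sigma,Y)$ consists of the initial conditions $(x_{-1},x_0)=(\sigma+x/\lambda,\,x)$ with $x$ in an interval $Y\subset I$, where $|\sigma|\le1$. It is *full* if $Y=I$. With $\sigma_n=x_{n-1}-x_n/\lambda$, Eq. (6) becomes

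$$x_{n+1}=\lambda x_n-\sigma_n-b_n,\qquad \sigma_{n+1}=(\sigma_n+b_n)/\lambda,$$

and $|\sigma_n|\le2/3$ for $n\ge1$. A *piece* at time $n$ is a maximal interval on which the symbols determining $x_n$ are constant. On a piece, $x_n$ is affine with slope $\Lambda_n=\lambda^n$. The same notion applies to the discontinuity line, with $\Lambda_n=U_n$ for $n\ge1$.

In both cases $\Lambda_{n+1}\ge\lambda\Lambda_n$, and a piece of length $\ell$ splits into at most $\Lambda_{n+1}\ell+2$ pieces. The number $\nu_n$ of pieces therefore obeys $\nu_{n+1}/\Lambda_{n+1}\le1+(2/\lambda)\nu_n/\Lambda_n$. Hence

$$\nu_n\le3\Lambda_n,\qquad |\{x_n\in E\}|\le3|E| \tag{15}$$

for every measurable $E\subset I$. Since $y\mapsto x_{-1}$ is a reflection of the circle, the same bounds hold for the past of the line, with one additional piece.

A *stability estimate* follows. Fix a full segment, a time $m$, and $\eta>0$. Move the point $x$ by $\zeta(\lambda,1)+e$, where $(\lambda,1)$ is the stable direction, $|\zeta|\le\eta$ and $|e|\le\eta\lambda^{-m}$. Also change $t$ by at most $\eta\lambda^{-m}$. While the symbols agree, Eq. (7) shows that $x_i$ changes by at most $C\eta(\lambda^{-i}+\lambda^{i-m})$. By Eq. (15), the points for which some $x_i$ with $0\le i\le m$ is this close to $\pm\frac12$ have measure $O(\eta)$. Outside this set, which does not depend on the perturbation, $x_m$ changes by $O(\eta)$.

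Next we show that on every unstable segment

$$\Big|\int_Yx_m\,dx\Big|\le C\theta^m. \tag{16}$$

Let $G_m(\sigma)$ be this integral for the full segment. Take $1<\rho\le1.1$, and let $H_m$ be the larger of $1$ and $\max_{i<m}\rho^i\sup_\sigma|G_i(\sigma)|$. Stop each point at the first time $i\ge1$ at which its piece is mapped onto a full segment. A piece has at most two immediate descendants that are not full. So the points not yet stopped at time $i$ have measure $u_i\le\min\{|Y|,(2/3)^i\}\le|Y|^{1/2}(2/3)^{i/2}$. A piece stopped at time $i\le m$ has length $\lambda^{-i}$ and contributes $\lambda^{-i}G_{m-i}(\sigma_i)$. Summation by parts gives

$$\Big|\int_Yx_m\,dx\Big|\le H_m\rho^{-m}\Big(|Y|+(\rho-1)\sum_{i\ge0}\rho^iu_i\Big)\le H_m\rho^{-m}\big(|Y|+10(\rho-1)|Y|^{1/2}\big). \tag{17}$$

Odd symmetry gives $G_m(0)=0$. Match the point $x$ of the full segment $\sigma$ with the point $x-\sigma/\Delta$ of the full segment $0$. Their iterates differ by $\lambda^{-i}\sigma/\Delta$ while the symbols agree. On either segment, the points that lose their partner at time $i\ge0$ form at most $3\lambda^i$ intervals, whose images at that time have length at most $\lambda^{-i}|\sigma|$. Applying Eq. (17) to these images yields

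$$|G_m(\sigma)|\le\lambda^{-m}|\sigma|+12H_m\sum_{i=0}^m\rho^{i-m}(\lambda^{-i}|\sigma|)^{1/2}\le40H_m\rho^{-m}|\sigma|^{1/2}. \tag{18}$$

Because $\lambda>3$, every full segment contains a piece of length $\lambda^{-8}$ with $b_0=\dots=b_7=0$, which is mapped onto the full segment $\lambda^{-8}\sigma$. Use Eq. (18) on this piece, and Eq. (17) on the two remaining intervals. For $m\ge8$,

$$\rho^m|G_m(\sigma)|\le H_m\big[\tfrac12\rho^8\lambda^{-8}+1-\lambda^{-8}+20(\rho-1)\big].$$

For $\rho$ close enough to one, the bracket is smaller than one throughout $\mathcal T$. Then $H_m$ stays bounded, and Eq. (17) proves Eq. (16). Foliating $I^2$ by unstable segments and integrating by parts gives $|C_n|\le C\theta^n$, which justifies Eq. (8).

To prove Eq. (12), let $j\le k$ and $r=\lceil(j+k)/2\rceil$. Cut $I$ into $O(\lambda^r)$ intervals on which the symbols determining $x_{-r},\dots,x_r$ are constant. On each of them, $x_l$ varies by at most $U_{|l|}/U_r$ for $|l|\le r$. Thus $x_{-j}w_{j,k}$ is constant up to $O(\lambda^{j-r}+r\lambda^{-r})$. The image of the interval at time $r$ has direction $(U_{r-1}/U_r,1)$, so it differs from an unstable segment by stable displacements of size $O(\lambda^{-2r})$. By the stability estimate and Eq. (16), the integral of $x_k$ over the interval is $O(\lambda^{-r}(\theta^{k-r}+\lambda^{-2r}))$. Summing over the intervals gives Eq. (12).

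We now let $t$ vary and show that $J_{j,k}$ is locally a sum of dilated convolutions. Let $n=\min(j,k)$, choose an integer $1\le m\le n/10$, and suppose that $|j-k|\le m$. Put $r=n-m$ and $\delta=e^{-\kappa m}$. The constant $\kappa>0$ will be taken small, independently of $j,k,m$; for now we need only $\delta^2\ge3^{-m}$. Fix $t_0\in\mathcal T$, evaluate $\lambda,\Delta,U_i$ there, and consider the *window* $t=t_0+s/U_r$, $|s|\le\delta^2$.

Cut $I$ into intervals $P$ of length $\delta/U_r$, discarding a remainder. For $y,y_P\in P$ put $z_i=x_i(y,t)-x_i(y_P,t_0)$. Then $z_0=0$, $z_1=y-y_P$ and $z_{-1}=s/(2U_r)-z_1$. While the symbols agree, Eq. (7) applies in both time directions with $f_l=(s/U_r)x_l(y,t)$, and gives $|z_i|\le C_0\delta\lambda^{|i|-r}$.

Keep only those $P$ that contain a point $y_P$ such that $x_i(y_P,t_0)$ is farther than $C_0\delta\lambda^{|i|-r}$ from $\pm\frac12$ for all $1\le|i|\le r$. By Eq. (15), this discards measure $O(\delta)$. On the remaining intervals the symbols do agree up to times $\pm r$. Denote the values of the quantities (11) at $(y_P,t_0)$ by $\alpha_P,\beta_P,W_P$. Equation (7) gives

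$$\begin{aligned}z_r&=U_r(y-y_P)+s\,\alpha_P+O(r\lambda^{-r}),\\ z_{-r}&=-U_r(y-y_P)+s\,(\tfrac12+\beta_P)+O(r\lambda^{-r}).\end{aligned} \tag{19}$$

It also gives $z_{\pm(r-1)}-z_{\pm r}/\lambda=O(\lambda^{-r})$ and $W(y,t)=W_P+O(r\lambda^{-r})$.

Thus, at times $r$ and $-r$, the orbits lie within $O(r\lambda^{-r})$ of two unstable lines, the second for the reversed dynamics. At $s=0$ they sweep out segments of length $\delta$, and varying $s$ slides these by $O(\delta^2)$. Shift the two segments by $O(\delta^2)$ in the stable direction, and trim them by $O(\delta^2)$, so that their values of $\sigma$ and their endpoints become multiples of $\delta^2$. Let $\varphi_P(v)$ be the $(k-r)$th iterate, at parameter $t_0$, of the point $v$ of the first rounded segment, and zero off that segment. Define $\psi_P$ likewise from the second segment and the $(j-r)$th iterate.

Both $k-r$ and $j-r$ lie in $[m,2m]$. Since $r\ge9m$, we have $r\lambda^{-r}=O(\delta^2\lambda^{-2m})$, so the stability estimate applies with $\eta=O(\delta^2)$. In Eq. (19), the sum of the two leading expressions is $sW_P$, which is independent of $y$. Hence, for suitable constants $a_P$,

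$$\int_Px_{-j}x_k\,dy=U_r^{-1}\big[(\varphi_P*\psi_P)(a_P+W_Ps)+O(\delta^2)\big].$$

There are at most $U_r/\delta$ intervals. Summing over them gives, for $|s|\le\delta^2$,

$$J_{j,k}(t_0+s/U_r)=F(s)+O(\delta),\qquad F(s)=\frac1{\Delta U_r}\sum_PW_P\,(\varphi_P*\psi_P)(a_P+W_Ps). \tag{20}$$

The functions $\varphi_P,\psi_P$ are bounded by one and supported in subintervals of $I$ of length at most $\delta$. By Eq. (16), their integrals over arbitrary intervals are $O(\theta^m)$. Because of the rounding, they all belong to a family of $O(\delta^{-6})$ functions.

Equation (13) now follows. The properties just listed give $\int_0^{\delta^2}F\,ds=O(\theta^m)$. For small $\kappa$, the mean of $J_{j,k}$ over the right half of any window is therefore $O(\delta)$. Take $m=\min\{n-N,\lfloor n/10\rfloor\}$, so that $m\ge(n-N)/10-1$. If $m=0$ or $|j-k|>m$, Eq. (12) suffices. Otherwise $r\ge N$, and windows based between $t$ and $t+h$ have length $O(\delta^2|h|)$. Tile this interval by consecutive half-windows and use Eq. (12) on the remainder. The integral is $O(\delta|h|)$, which proves Eq. (13).

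For Eq. (14) we need to know that the dilation factors $W_P$ are spread out. Let

$$\Gamma_l(t)=\sup_v\big|\{y\in I:\ |W(y,t)-v|\le\lambda^{-l}\}\big| .$$

We claim that

$$\Gamma_l(t)\le C\theta^l\quad\text{outside a set of }t\in\mathcal T\text{ of measure at most }C\theta^l. \tag{21}$$

Put $d_0=1$ and $d_i=x_i+x_{-i}\in[-1,1)$ for $i\ge1$. Then $W=\frac12+\sum_{i\ge1}\lambda^{-i}d_i$, and the numbers

$$c_0=t/2-d_1,\qquad c_i=td_i-d_{i-1}-d_{i+1}\quad(i\ge1)$$

are integers. If the sequences $d$ of two points $y$ first differ at the index $i$, they differ there by exactly one. Their values of $W$ then differ by at least $\lambda^{-i}(1-\frac2{\lambda-1})$. So $\Gamma_l$ is at most a constant times the largest measure of a set $\Omega$ on which $d_1,\dots,d_l$ are prescribed.

On $\Omega$, each $x_i$ with $1\le i\le l$ lies in the interval $I\cap(d_i-I)$, which omits a part of $I$ of length $|d_i|$. Call $i$ *large* if $|d_i|\ge\varepsilon=1/(3+\max\mathcal T)$. Let $M_i$ be the measure of the set of $y$ that obey these constraints up to time $i$. Let $U_iZ_i$ be the number of pieces at time $i$ that meet this set; it meets each of them in an interval. As in the derivation of Eq. (15),

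$$M_{i+1}\le M_i,\qquad Z_{i+1}\le M_i+(2/\lambda)Z_i .$$

Hence $V_i=\max\{M_i,(1-2/\lambda)Z_i\}$ is nonincreasing. A surviving interval of length $\ell$ is wrapped by $x_{i+1}$ at least $U_{i+1}\ell-1$ times around $I$. So if $i+1$ is large,

$$M_{i+1}\le(1-\varepsilon)M_i+\varepsilon Z_i/\lambda\le(1-\varepsilon')V_i,\qquad \varepsilon'=\varepsilon\,\frac{\lambda-3}{\lambda-2},$$

and then $V_{i+2}\le(1-\varepsilon'/3)V_i$. Thus $|\Omega|$ is exponentially small in the number of large indices.

It remains to bound the set of $t$ for which some $y$ has fewer than $\kappa_0l$ large indices in $1,\dots,l$. We use a counting argument of Erdős–Kahane type [14]. The integer $c_i$ is bounded, and it vanishes if none of $i-1,i,i+1$ is large. So the word $c_0\dots c_{l-1}$ has at most $3\kappa_0l+2$ nonzero letters. For small $\kappa_0$ there are $O((3/2)^l)$ such words. For a fixed word, $d_l$ is a polynomial of degree $l$ in $t$. Wherever $|d_1|,\dots,|d_l|\le1$, Eq. (7) gives

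$$\partial_td_l=\tfrac12U_l+\sum_{i=1}^{l-1}U_{l-i}d_i\ \ge\ U_l\Big(\frac12-\frac1{\lambda-1}\Big)\ \ge\ 3^l/C .$$

The polynomial takes each value in $[-1,1]$ at most $l$ times. Each word therefore occurs on a set of parameters of measure $O(l\,3^{-l})$. The total is $O(l\,2^{-l})$, and Eq. (21) is proved.

We can now average over the dilations in Fourier space, in the spirit of [15]. By Eq. (12), it suffices to prove Eq. (14) for large $n$ and $|j-k|\le m=\lfloor n/10\rfloor$. Put $l=\lfloor\kappa_1m\rfloor$, where $\kappa_1\in(0,1)$ is fixed so that $\lambda^l\le\theta^{-m/2}$ on $\mathcal T$, with the $\theta$ of Eq. (16). Let $t_0$ lie outside the exceptional set of Eq. (21). From Eq. (20),

$$|\hat F(\xi)|\le\frac C{U_r}\sum_P|\hat\varphi_P(\xi/W_P)|\,|\hat\psi_P(\xi/W_P)|. \tag{22}$$

The Cauchy–Schwarz inequality and Plancherel's theorem give $\|\hat F\|_1\le C$. For $|\xi|\le\lambda^l$, integration by parts gives $|\hat\varphi_P(\xi/W_P)|\le C\lambda^l\theta^m$. In this range, therefore, $|\hat F(\xi)|\le C\delta^{-1}\theta^{m/2}$.

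For $|\xi|>\lambda^l$, let $\mu_q$, $q\in\mathbb Z$, be the supremum of $|\hat\varphi|^2$ over $[q,q+1]$ and over all $\varphi$ in the rounded family. Each $\varphi$ is bounded by one and supported in $I$, so

$$\sum_q\sup_{[q,q+1]}|\hat\varphi|^2\le\int\big(|\hat\varphi|^2+2|\hat\varphi|\,|\hat\varphi'|\big)\le C .$$

Hence $\sum_q\mu_q\le C\delta^{-6}$. The condition $\xi/W_P\in[q,q+1]$ confines $W_P$ to an interval of length at most $\lambda^{-l}$. Since $W(y,t_0)=W_P+O(\lambda^{-l})$ on $P$, at most $C\Gamma_l(t_0)U_r/\delta$ intervals $P$ satisfy it. Equation (22) then gives $|\hat F(\xi)|\le C\delta^{-7}\Gamma_l(t_0)$.

Combining the two ranges, we obtain

$$\|F\|_2^2\le\|\hat F\|_1\|\hat F\|_\infty\le C\delta^{-7}\theta_1^m,$$

where $\theta_1<1$ does not depend on $\kappa$. Fix $\kappa$ so small that also $\theta_1^m\le\delta^{11}$. Then the mean of $|F|$ over $|s|\le\delta^2$ is $O(\delta)$, and so is the mean of $|J_{j,k}|$ over the window. The nonexceptional parameters can be covered by such windows with overlap at most two. On the exceptional ones we use Eqs. (12) and (21). Thus $\int_{\mathcal T}|J_{j,k}|\,dt\le C(\delta+\theta^l)$, which proves Eq. (14).

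Statement (i) is now immediate. By Eqs. (9) and (14), the series $\sum C_n'$ converges in $L^1(\mathcal T)$. So $S$ is absolutely continuous, and almost everywhere

$$S'=Q+4\sum_{j,k\ge1}J_{j,k},\qquad Q=-2\sum_{n\ge1}\frac{U_n'}{U_n}C_n. \tag{23}$$

The function $Q$ is continuous, because $U_n'/U_n=O(n)$. By Eq. (12), the terms with $\min(j,k)\le L$ add up to $O(L)$. By Eq. (14), the sum of the moduli of the others exceeds one only on a set of measure $O(\theta^L)$. Hence $\exp(c|S'|)$ is integrable for small $c>0$. Jensen's inequality on an interval of length $|h|$ gives the modulus of continuity.

We turn to an integer parameter $t_0=K+2\ge4$, at which $\lambda,\Delta,U_n$ are evaluated from now on. The $U_n$ are integers, and $\lambda^a$ is irrational for every integer $a\ne0$. Put $\gamma_k=t_0U_k/2$ and $W_0(y)=W(y,t_0)$. We claim that for $|h|\le\lambda^{-9\min(j,k)/10}$,

$$J_{j,k}(t_0+h)=-\frac{\delta_{jk}}\Delta\int_IW_0\,R(\gamma_k+hU_kW_0)\,dy+O(\theta^{j+k}), \tag{24}$$

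where $\delta_{jk}$ is the Kronecker symbol.

By Eq. (12) we may assume that $j\le k\le11j/10$ and that $j$ is large. Since $t_0$ is an integer, Eq. (7) can be applied modulo one with $f_l=hx_l$. Along the orbit at parameter $t_0+h$,

$$\begin{aligned}x_k&\equiv U_ky-\tfrac12U_{k-1}+hU_k\alpha+O(h),\\ x_{-j}&\equiv-U_jy+\gamma_j-\tfrac12U_{j-1}+hU_j(\tfrac12+\beta)+O(h).\end{aligned} \tag{25}$$

Cut $I$ into $U_r$ equal intervals $P$, now with $r=\lfloor j/2\rfloor$, and choose $y'\in P$ uniformly at random. For $y\in P$ and $1\le|l|\le r$, the same formulas show that $x_l(y,t_0+h)$ and $x_l(y',t_0)$ differ by $O(\lambda^{|l|-r})$ modulo one. The latter is uniformly distributed as $y'$ ranges over $I$. Therefore, replacing $\alpha,\beta,W$ on $P$ by their values at $(y',t_0)$ changes them by $O(r\lambda^{-r})$ in the mean. It changes the right sides of Eq. (25) by $O(j\lambda^{-3j/10})$ in the mean.

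An error of mean size $\eta$ in an argument whose distribution modulo one has bounded density changes $\langle\cdot\rangle$ by $O(\sqrt\eta)$ in the mean. So the replacement changes $J_{j,k}$ by $O(\theta^j)$. We are left with integrals

$$\int_P\langle U_ky+\phi\rangle\langle-U_jy+\phi'\rangle\,dy$$

with constant phases $\phi,\phi'$. For $j=k$, we have $\phi+\phi'\equiv\gamma_k+hU_kW_0(y')$, and the integral equals $-|P|R(\phi+\phi')+O(1/U_k)$. Averaging over $y'$ and summing over $P$ gives Eq. (24).

For $k=j+q>j$, truncate both Fourier series at order $L=\lambda^{j/4}$, at a cost of $O(|P|L^{-1/2})$. The remaining frequencies are

$$aU_j+a'U_k=U_j(a+a'\lambda^q)+a'\lambda^{-j}U_q,\qquad 1\le|a|,|a'|\le L.$$

The product $(a+a'\lambda^q)(a+a'\lambda^{-q})$ is a nonzero integer, so $|a+a'\lambda^q|\ge1/(2L)$. All these frequencies therefore have modulus at least $\lambda^{3j/4}/C$. Their contribution to the integral is $O(j^2\lambda^{-3j/4})$. Summing over the $O(\lambda^{j/2})$ intervals completes the proof of Eq. (24).

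Now integrate Eq. (23) from $t_0$ to $t_0+h$. By Eq. (13), the terms with $\lambda^{-9\min(j,k)/10}<|h|$ contribute $o(h)$. In the other terms we insert Eq. (24). Its errors are continuous functions of the parameter, dominated by a summable sequence, so together with $Q$ they contribute a constant times $h$, plus $o(h)$. The main terms integrate exactly, since $R=B'/6$ and $B(0)=B(\frac12)=0$. Extending their sum to all $k$ costs $O(|h|^{10/9})$. With Eq. (8), we obtain a constant $A$ such that

$$D(K+h)=D(K)+Ah-\frac{K^2}{3\Delta}\,T(h)+o(h),\qquad T(h)=\sum_{k\ge1}\frac1{U_k}\int_IB(\gamma_k+hU_kW_0)\,dy. \tag{26}$$

Here we used the immediate bound $T(h)=O(h\log|h|)$ when multiplying by $(K+h)^2$. Note also that Eq. (25) at $h=0$ gives $d_l\equiv\gamma_l$ modulo one.

For even $K$, all $\gamma_l$ are integers. Thus $d_l=0$ and $W_0=\frac12$ almost everywhere, and $T(h)=\sum_kU_k^{-1}B(hU_k/2)$. Since $B(x)=x/2+O(x^2)$, each term with $U_k|h|\le1$ equals $h/4+O(U_kh^2)$. The other terms add up to $O(h)$. This proves Eq. (3). Writing $k=n+a$, dominated convergence gives $U_nT(s/U_n)-ns/4\to\Phi(s)$ locally uniformly, which proves Eq. (4).

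Suppose that $\Phi$ were differentiable at some $s_0$, and write $\nabla_\eta^2f(x)=f(x+2\eta)-2f(x+\eta)+f(x)$. Then for every real $u$,

$$\lambda^n\nabla^2_{\lambda^{-n}}\Phi(s_0+2u\lambda^{-n})=\sum_{a\in\mathbb Z}\lambda^{-a}\,\nabla^2_{\lambda^a/2}B\big(\lambda^{n+a}s_0/2+\lambda^au\big)\longrightarrow0 .$$

The terms are $O(\lambda^{-|a|})$, because $B'$ is Lipschitz. Along a subsequence, all the phases $\lambda^{n+a}s_0/2$ converge modulo one, to limits $\phi_a$. The limiting series converges uniformly and vanishes identically in $u$. Take its mean value over $u\in\mathbb R$ against $e^{-2\pi iu}$. Since $\lambda^a$ is irrational for $a\ne0$, only $a=0$ contributes. That term gives $4\hat B(1)e^{2\pi i\phi_0}$, which is nonzero because $B(x)=\frac3{2\pi^3}\sum_{q\ge1}q^{-3}\sin2\pi qx$. This contradiction completes the proof of (ii).

For odd $K$, we have $\gamma_k\equiv0$ if $3$ divides $k$, and $\gamma_k\equiv\frac12$ otherwise. Since $B'(0)+2B'(\frac12)=0$, the linear parts of the terms with $U_k|h|\le1$ cancel in groups of three. Hence $T(h)=O(h)$.

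To see that $T(h)/h$ has no limit, put $\omega=2\pi/(3\log\lambda)$ and $\mathcal M(z)=\int_0^1T(h)h^{z-2}dh$. A limit would imply $\epsilon\mathcal M(\epsilon+i\omega)\to0$ as $\epsilon\downarrow0$. Substituting $x=hU_kW_0$ in each term gives, for $0<\operatorname{Re}z\le\frac12$,

$$\mathcal M(z)=\int_IW_0^{1-z}dy\;\sum_{k\ge1}U_k^{-z}g_{\gamma_k}(z)+O(1),\qquad g_\gamma(z)=\int_0^\infty B(\gamma+x)\,x^{z-2}dx .$$

The functions $g_0$ and $g_{1/2}$ continue analytically to $z=i\omega$. As $\lambda^{-i\omega}=e^{-2\pi i/3}$, summing the geometric series gives

$$\lim_{\epsilon\downarrow0}\epsilon\mathcal M(\epsilon+i\omega)=\frac{\Delta^{i\omega}}{3\log\lambda}\,(g_0-g_{1/2})(i\omega)\int_IW_0^{1-i\omega}dy .$$

The Fourier series of $B$ yields, in terms of Euler's gamma function,

$$(g_0-g_{1/2})(z)=-\frac3{\pi^3}(2\pi)^{1-z}\,\Gamma(z-1)\cos\frac{\pi z}2\sum_{q\ge1\ \mathrm{odd}}q^{-2-z}.$$

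This does not vanish at $i\omega$, since the term $q=1$ dominates the sum. Finally, $|d_l|\le\frac12$ almost everywhere and $\lambda>4.7$, so $\frac13\le W_0\le\frac23$ and $\omega<\frac32$. The arguments of $W_0^{1-i\omega}$ thus lie in an arc shorter than $\pi$, and its integral is nonzero. The limit is therefore nonzero, which proves (iii).

Three comments are in order.

(A) For $K>4/3$, the sawtooth diffusion coefficient is not a fractal curve in the sense of [3,4]. Its graph has locally finite length, so box counting shows neither a noninteger dimension nor a logarithmic correction. The self-similar structure expected in [1] does appear in the magnifications at even integers, where $\Phi(\lambda s)=\lambda\Phi(s)-\lambda s/4$. By Eq. (3), the modulus of continuity in (i) cannot be improved. It has one logarithm fewer than the one-dimensional bound of [5].

(B) The range $0<K\le4/3$ is not covered. The condition $\lambda>3$ keeps $W$ away from zero and separates its values in the proof of Eq. (21). A different argument would be needed at these two steps.

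(C) We have not determined the full set of singular parameters. When an orbit homoclinic to the origin meets the discontinuity line, past and future become asymptotic mirror images on part of that line. This suggests further singularities like Eq. (3), possibly on a dense set of $K$. We have no proof of this. By (i), they could not make the length of the graph infinite.
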